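\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman*), ref=(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\wconv}{\overline{\operatorname{conv}}^{\,w^*}}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Big faces, convexity and smoothness]{Big faces, convexity and smoothness in duals of separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the bidual of a separable Banach space $X$ carries an equivalent strictly convex dual norm. This happens if and only if $X^*$ has an equivalent smooth norm, and if and only if $X^*$ is a weak Asplund space. Thus Asplund's 1968 theorem on generic G\^ateaux differentiability has a converse for all duals of separable spaces. The result follows from a dichotomy: if there is no such norm on $X^{**}$, then $X^*$ can be renormed so that a generic functional attains its norm on a face of $B_{X^{**}}$ with diameter bounded away from zero. We prove the same for $C(K)$ when $K$ is a separable compact set of Baire one functions on a compact metric space. An example shows that the norm on $X^{**}$ cannot always be induced by a norm on $X$.
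\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All Banach spaces in this paper are real. For a Banach space $Z$ we write $B_Z$ for the closed unit ball and $Z^*$ for the dual. Recall that a norm is \emph{strictly convex} if its unit sphere contains no line segment, and \emph{smooth} if it is G\^ateaux differentiable away from the origin. We will also use the following two concepts.

\begin{defn}
A Banach space $Z$
\begin{enumerate}
\item has a \emph{fragmentable dual ball} if there is a metric on $B_{Z^*}$ for which every non-empty subset of $B_{Z^*}$ has non-empty relatively weak$^*$ open subsets of arbitrarily small diameter.
\item is \emph{weak Asplund} if every continuous convex function on $Z$ is G\^ateaux differentiable at the points of a residual set.
\end{enumerate}
\end{defn}

In 1968 Asplund \cite{Asp}, extending Mazur's theorem on separable spaces, proved that $Z$ is weak Asplund whenever $Z^*$ is strictly convex. Work of Preiss, Phelps and Namioka \cite{PPN}, Ribarska \cite{Rib87,Rib92} and Stegall refined this to
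\begin{equation}\label{eq:chain}
\begin{split}
Z^*\text{ strictly convex}&\ \Rightarrow\ Z\text{ smooth}\\
&\ \Rightarrow\ B_{Z^*}\text{ fragmentable}\ \Rightarrow\ Z\text{ weak Asplund};
\end{split}
\end{equation}
see \cite{Fab}. The converses fail even if renorming is allowed. Counterexamples are due to Talagrand \cite{Tal} for the first implication, to Haydon \cite{Hay} for the second, and, under additional set-theoretic assumptions, to Kenderov, Moors and Sciffer \cite{KMS} and Kalenda \cite{Kal} for the third.

We are interested in the case where $Z=X^*$ and $X$ is separable, so that \eqref{eq:chain} begins with strict convexity of $X^{**}$. If $X^*$ is separable, then all four properties hold after renorming. If $X$ contains $\ell_1$, then they all fail. The spaces in between behave in different ways. H\'ajek \cite{Haj} showed that the James tree space has an equivalent norm with strictly convex bidual, while Hagler's space has none.

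Abrahamsen, Lima, Nygaard and Troyanski \cite{ALNT} studied big slices as an obstacle to convexity and smoothness of the bidual. They proved that $X^{**}$ is neither strictly convex nor smooth if all convex combinations of slices of $B_X$ have diameter 2. That obstacle belongs to the given norm, and it may disappear after renorming, as it does for $c_0$. Our aim is to find the obstacle which rules out every strictly convex dual norm on $X^{**}$. It is again a big-slice phenomenon.

\begin{defn}
The norm of a Banach space $Z$ has \emph{big faces} if there is $c>0$ such that
\[
\{f\in B_{Z^*}: f(z)=\|z\|\}
\]
has diameter at least $c$ for all $z$ in a residual subset of $Z$.
\end{defn}

For such a norm every weak$^*$ slice of $B_{Z^*}$ has diameter at least $c$, and the points of G\^ateaux differentiability form a meagre set. Our main result is the following.

\begin{thm}\label{thm:main}
For a separable Banach space $X$ the following are equivalent.
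\begin{enumerate}
\item\label{m1} $X^*$ has an equivalent norm whose dual norm on $X^{**}$ is strictly convex.
\item\label{m2} $X^*$ has an equivalent smooth norm.
\item\label{m3} $(B_{X^{**}},w^*)$ is fragmentable.
\item\label{m4} $X^*$ is weak Asplund.
\item\label{m5} No equivalent norm on $X^*$ has big faces.
\end{enumerate}
\end{thm}

In Section~\ref{sec:convex} we assume that \ref{m1} fails and find a Polish space of line segments in which the endpoints of every segment lie in the weak$^*$ closed convex hull of the midpoints of nearby segments. The tools are Debs' parametrized form of Rosenthal's theorem \cite{Debs} and Lecomte's dichotomy for analytic hypergraphs \cite{Lec}. Descriptive set theory was used earlier in renormings of this kind of space, in a different way, by Haydon, Molt\'o and Orihuela \cite{HMO}.

In Section~\ref{sec:faces} we prove a variational principle which turns these segments into faces exposed by generic vectors. This gives Theorem~\ref{thm:main}, together with its analogue for a class of $C(K)$ spaces, see Corollary~\ref{cor:CK}.

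The norms on $X^*$ in Theorem~\ref{thm:main} are not required to be dual norms. In Section~\ref{sec:bidual} we show that this freedom is necessary in \ref{m1}.

We put $\omega=\{0,1,\dots\}$ and $\N=\{1,2,\dots\}$. For sequences, $|s|$ is the length, $s\preceq t$ means that $s$ is an initial segment of $t$, $t|n$ is the initial segment of length $n$, and juxtaposition is concatenation. The space $B_1(P)$ of real Baire one functions on a Polish space $P$ carries the pointwise topology. For standard descriptive set theory we refer to \cite{Kec}.

\section{Strict convexity of $Z^*$}\label{sec:convex}

Our aim in this section is to describe what happens when there is no strictly convex dual norm. We will use two theorems of Bourgain, Fremlin and Talagrand \cite{BFT}. Let $P$ be Polish and $K\subset B_1(P)$ compact. Then every point in the closure of a subset of $K$ is the limit of a sequence from that subset. If $K$ is uniformly bounded, then the pointwise closure of its absolutely convex hull is contained in $B_1(P)$.

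It is convenient to work in the following class of spaces.

\begin{defn}
A Banach space $Z$ has \emph{property} (R) if $B_{Z^*}$ is weak$^*$ separable and there are a compact metric space $P$ and a map $\iota:P\to B_Z$ with linearly dense range such that $f\circ\iota\in B_1(P)$ for all $f\in Z^*$.
\end{defn}

The second part of the next lemma is essentially in \cite{God}.

\begin{lem}\label{lem:examples}
The following spaces have property {\rm (R)}.
\begin{enumerate}
\item $X^*$, where $X$ is separable and does not contain $\ell_1$.
\item $C(K)$, where $K$ is a separable compact subset of $B_1(Q)$ and $Q$ is a compact metric space.
\end{enumerate}
\end{lem}

\begin{proof}
The dual ball is weak$^*$ separable in both cases. For (i), take $P=(B_{X^*},w^*)$ and use the Odell--Rosenthal theorem \cite{OR} that every element of $X^{**}$ is the weak$^*$ limit of a sequence in $X$.

For (ii) we may assume, after composing with $\frac2\pi\arctan$, that $K\subset[-1,1]^Q$. Let $P$ be the one-point compactification of the disjoint union of the powers $Q^n$, $n\ge0$. Put $\iota(\infty)=0$ and
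\[
\iota(q_1,\dots,q_n)(t)=t(q_1)\cdots t(q_n)\qquad(t\in K).
\]
The range of $\iota$ is linearly dense by the Stone--Weierstrass theorem. The functions $\delta_t\circ\iota$, $t\in K$, form a uniformly bounded compact subset of $B_1(P)$, and its pointwise closed absolutely convex hull is $\{\mu\circ\iota:\mu\in B_{C(K)^*}\}$.
\end{proof}

For the rest of the section $Z$ has property (R). We write $B=(B_{Z^*},w^*)$ and $f(p)=f(\iota(p))$. On bounded subsets of $Z^*$ the weak$^*$ topology is that of pointwise convergence on $P$. Hence closures in $B$ are sequential closures, and $B$ is sequentially compact.

Fix a countable dense set $D\subset B$ which is closed under taking midpoints, and give it the discrete topology. Let $\widetilde P$ denote $P$ with a finer Polish topology, with the same Borel sets, in which all members of $D$ are continuous.

\begin{defn}
Let $T$ be Polish. A map $u:T\to B$ is
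\begin{enumerate}
\item \emph{scalarly Baire one} if $u(\cdot)(z)\in B_1(T)$ for every $z\in Z$.
\item \emph{coded} if there are continuous maps $u_i:T\to D$, $i\in\omega$, with $u_i(t)\to u(t)$ weak$^*$ for every $t\in T$.
\end{enumerate}
\end{defn}

A coded map is scalarly Baire one, and $(t,p)\mapsto u(t)(p)$ is Borel on $T\times P$. The midpoint of two coded maps is coded, and so is $u\circ\pi$ if $u$ is coded and $\pi$ is continuous.

From \cite{Debs} (see also \cite{Dod}) we have the following selection theorem. By \cite{Ros}, its hypothesis amounts to relative compactness of $(g_n(y,\cdot))_n$ in $B_1(Q)$.

\begin{thm}[Debs]\label{thm:debs}
Let $Y$ and $Q$ be Polish and let $g_n:Y\times Q\to\R$ be continuous and uniformly bounded. Assume that for every $y\in Y$ each subsequence of $(g_n(y,\cdot))_n$ has a pointwise convergent subsequence. Then there are Borel maps $n_0<n_1<\cdots$ from $Y$ to $\N$ such that $(g_{n_i(y)}(y,\cdot))_i$ converges pointwise for every $y\in Y$.
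\end{thm}

\begin{lem}\label{lem:onto}
There is a coded map from a Polish space onto $B$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:debs} with $Y=D^\N$, $Q=\widetilde P$ and $g_n(y,p)=y_n(p)$. Refine the topology of $Y$ to a Polish topology in which the Borel maps $y\mapsto y_{n_i(y)}$ are continuous. Their weak$^*$ limit is a coded map. It is onto because every point of $B$ is the limit of a sequence in $D$.
\end{proof}

Membership of a weak$^*$ closed convex hull is defined by a universal quantifier over $Z$. The next lemma says that it is nevertheless an analytic relation. This is where compactness of $P$ is used.

\begin{lem}\label{lem:analytic}
If $u,m:T\to B$ are coded, then the set
\[
H(u,m)=\bigl\{(t_k)\in T^\omega: u(t_0)\in\wconv\{m(t_k):k\ge1\}\bigr\}
\]
is analytic.
\end{lem}

\begin{proof}
Let $\Lambda$ be the countable discrete set of finitely supported probability vectors on $\N$ with rational entries, and let $Y=T^\omega\times\Lambda^\N$. For $y=((t_k),(\lambda_n))\in Y$ put
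\[
f^y_n=u(t_0)-\sum_{k\ge1}\lambda_n(k)m(t_k),\qquad
f^y_{n,i}=u_i(t_0)-\sum_{k\ge1}\lambda_n(k)m_i(t_k),
\]
where $(u_i)$ and $(m_i)$ witness that $u$ and $m$ are coded. Then $f^y_{n,i}\to f^y_n$ weak$^*$ as $i\to\infty$, and $(y,p)\mapsto f^y_{n,i}(p)$ is continuous on $Y\times\widetilde P$.

The functions $f^y_n$ need not be continuous, so we add their moduli of convergence as a new variable. For $y\in Y$, $p\in\widetilde P$ and $b\in\omega^\omega$ define
\begin{align*}
r_n(y,p,b)&=\max_{1\le l\le n}\ \max_{b(l)\le i,j\le b(l)+n}
\bigl(|f^y_{l,i}(p)-f^y_{l,j}(p)|-1/l\bigr)^+,\\
g_n(y,p,b)&=\bigl(1-n\,r_n(y,p,b)\bigr)^+f^y_{n,b(n)}(p).
\end{align*}
These functions are continuous, $|g_n|\le2$, and $r_n$ increases with $n$. At a given point $(y,p,b)$ there are two possibilities. If some $r_n$ is positive, then $g_n=0$ for all large $n$. If all $r_n$ vanish, then $|g_n-f^y_n(p)|\le1/n$ for all $n$. For every $(y,p)$ the second possibility occurs for some $b$.

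It follows that a subsequence of $(g_n(y,\cdot))_n$ converges pointwise on $\widetilde P\times\omega^\omega$ if and only if the corresponding subsequence of $(f^y_n)_n$ converges weak$^*$. Since $2B$ is sequentially compact, Theorem~\ref{thm:debs} gives Borel maps $n_0<n_1<\cdots$ such that
\[
f^y=w^*\text{-}\lim_i f^y_{n_i(y)}
\]
exists for every $y$.

The set $\{(y,p):f^y(p)\ne0\}$ is Borel in $Y\times P$. Each $f^y$ belongs to $Z^*$ and so is Baire one on the compact space $P$. Hence the vertical sections of this set are $\sigma$-compact. By the Arsenin--Kunugui theorem \cite[Theorem~18.18]{Kec}, a Borel set with $\sigma$-compact sections has Borel projection. Thus $Y_0=\{y:f^y=0\}$ is Borel.

If $((t_k),(\lambda_n))\in Y_0$, then clearly $(t_k)\in H(u,m)$. Conversely, if $(t_k)\in H(u,m)$, then, since closures in $B$ are sequential, there is $(\lambda_n)$ for which $f^y_n\to0$. So $H(u,m)$ is the projection of $Y_0$.
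\end{proof}

The next result, from \cite{Lec}, is the infinite-dimensional version of the dichotomy of Kechris, Solecki and Todorcevic \cite{KST}.

\begin{thm}[Lecomte]\label{thm:lecomte}
There are a dense $G_\delta$ set $G\subset\omega^\omega$ and sequences $s_n\in\omega^n$, $n\in\omega$, such that every finite sequence is an initial segment of some $s_n$ and the following holds. If $T$ is Polish and $H\subset T^\omega$ is analytic and contains no constant sequence, then either
\begin{enumerate}
\item $T$ is a countable union of Borel sets $A$ with $A^\omega\cap H=\emptyset$, or
\item there is a continuous map $\pi:G\to T$ such that $(\pi(s_ni\gamma))_{i\in\omega}\in H$ whenever $n\in\omega$, $\gamma\in\omega^\omega$ and $s_ni\gamma\in G$ for all $i\in\omega$.
\end{enumerate}
\end{thm}

For a map $m$ from a topological space $E$ to $B_{Z^*}$ and $e\in E$ we put
\[
\Phi_{m,E}(e)=\bigcap\bigl\{\wconv m(O): O\text{ is a neighbourhood of $e$ in }E\bigr\}.
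\]

\begin{prop}\label{prop:segments}
Let $Z$ have property {\rm (R)}, and assume that $Z^*$ has no equivalent strictly convex dual norm. Then there are $c>0$, a non-empty Polish space $G$ and scalarly Baire one maps $u,v:G\to B_{Z^*}$ such that, with $m=(u+v)/2$,
\begin{enumerate}
\item $\|u(e)-v(e)\|\ge c$ for all $e\in G$.
\item Every dense $G_\delta$ subset of $G$ contains a non-empty $G_\delta$ set $E$ such that $u(e),v(e)\in\Phi_{m,E}(e)$ for all $e\in E$.
\end{enumerate}
\end{prop}

The norm in the first half of the proof comes from a countable decomposition, in the spirit of \cite{MOTZ,OST}.

\begin{proof}
Let $x:C\to B$ be a coded surjection, given by Lemma~\ref{lem:onto}. For $k\in\N$ the set
\[
T_k=\{(a,b,p)\in C\times C\times P: (x(a)-x(b))(p)>1/k\}
\]
is Borel, so it has a Polish topology finer than its relative topology. On $T_k$ consider the coded maps $u(a,b,p)=x(a)$, $v(a,b,p)=x(b)$ and $m=(u+v)/2$. By Lemma~\ref{lem:analytic} the set $H_k=H(u,m)\cap H(v,m)\subset T_k^\omega$ is analytic. It contains no constant sequence, since $u(t)\ne m(t)$.

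Suppose that alternative (i) of Theorem~\ref{thm:lecomte} holds for every $k$. For each non-empty piece $A$ of the resulting decompositions put $K_A=\wconv m(A)$. If $t_0\in A$, then $u(t_0)$ and $v(t_0)$ are not both in $K_A$. Otherwise they would lie in $\wconv\{m(t_i):i\ge1\}$ for some $t_1,t_2,\ldots\in A$, and $(t_i)_{i\in\omega}$ would belong to $A^\omega\cap H_k$.

Enumerate the sets $K_A$ as $K_1,K_2,\ldots$. We have shown that for any distinct $f,g\in B$ some $K_n$ contains $(f+g)/2$ but does not contain both $f$ and $g$. The function
\[
\Psi(f)=\|f\|+\sum_{n=1}^\infty2^{-n-2}\bigl(\operatorname{dist}(f,K_n)+\operatorname{dist}(-f,K_n)\bigr)
\]
is even, convex, norm continuous and weak$^*$ lower semicontinuous on $Z^*$, and $\Psi(0)\le1/2$. So $\{\Psi\le1\}$, which is contained in $B$, is the unit ball of an equivalent dual norm. For distinct $f,g$ in this ball we have
\[
\Psi\Bigl(\frac{f+g}2\Bigr)<\frac{\Psi(f)+\Psi(g)}2\le1.
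\]
Thus the norm is strictly convex, contrary to our assumption.

Hence alternative (ii) holds for some $k$, with a map $\pi:G\to T_k$. Replace $u,v,m$ by their compositions with $\pi$ and put $c=1/k$. Then (i) holds.

To prove (ii), let $G'$ be a dense $G_\delta$ subset of $G$. The set
\[
G''=\{e\in G': s_n0\preceq e\text{ for infinitely many }n\}
\]
is a dense $G_\delta$ in $\omega^\omega$. Let $E$ consist of those $e$ for which every sequence differing from $e$ in finitely many places belongs to $G''$. For a finite sequence $s$, the map which replaces the first $|s|$ terms by $s$ is continuous and open. As $E$ is the intersection of the preimages of $G''$ under these maps, it is a dense $G_\delta$.

Let $e\in E$ and let $O$ be a neighbourhood of $e$ in $E$. We can write $e=s_n0\gamma$ with $n$ so large that $s_ni\gamma\in O$ for all $i$. Then $(\pi(s_ni\gamma))_i\in H_k$, and therefore $u(e),v(e)\in\wconv m(O)$.
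\end{proof}

\section{Big faces}\label{sec:faces}

If a vector $z\in Z$ attains its maximum over $\Phi_{m,E}(e)$ at the midpoint $m(e)$, then it does so along the whole segment $[u(e),v(e)]$. We therefore look for a convex function which forces a generic $z$ to attain a maximum at some midpoint. Linear perturbations need not detect the topology of $E$, so we will record the position of $e$ in additional coordinates. The following lemma provides them.

\begin{lem}\label{lem:coordinates}
Let $Z$ be a non-separable Banach space with weak$^*$ sequentially compact dual ball. Let $G$ be a non-empty Polish space and let $m:G\to B_{Z^*}$ be scalarly Baire one. Then there is a bounded biorthogonal system $(z_j,g_j)_{j\in\N}$ in $Z\times Z^*$ such that $g_j\to0$ weak$^*$ and the functions $m(\cdot)(z_j)$, $j\in\N$, are equicontinuous at every point of a dense $G_\delta$ subset of $G$.
\end{lem}

\begin{proof}
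Since $Z$ is non-separable, there are $y_\xi\in2B_Z$ and $f_\xi\in B_{Z^*}$, $\xi<\omega_1$, with $f_\xi(y_\xi)=1$ and $f_\xi(y_\zeta)=0$ for $\zeta<\xi$. Let $(V_k)_{k\in\N}$ be a base of non-empty open subsets of $G$. A Baire one function has a dense $G_\delta$ set of points of continuity. So for $\xi<\omega_1$ and $k,n\in\N$ we can choose $\nu_\xi(k,n)\in\N$ such that $V_{\nu_\xi(k,n)}\subset V_k$ and $m(\cdot)(y_\xi)$ has oscillation less than $1/n$ on $V_{\nu_\xi(k,n)}$.

The space $\N^{\N\times\N}$ is separable and metrizable. Hence there are distinct $\xi_j$ such that $\nu_{\xi_j}$ converges to some $\nu\in\N^{\N\times\N}$. Let $G'$ be the set of points in $\bigcap_n\bigcup_kV_{\nu(k,n)}$ at which every $m(\cdot)(y_{\xi_j})$ is continuous. This is a dense $G_\delta$. On $V_{\nu(k,n)}$ all but finitely many of the functions $m(\cdot)(y_{\xi_j})$ have oscillation less than $1/n$, so they are equicontinuous at each point of $G'$.

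Passing to a subsequence, assume that $(\xi_j)$ increases and $f_{\xi_j}\to f$ weak$^*$. Write $y_j=y_{\xi_j}$ and $h_j=f_{\xi_j}-f$. Since $f$ vanishes at every $y_i$, we have $h_j(y_j)=1$ and $h_j(y_i)=0$ for $i<j$. By compactness in finite dimensions we can choose $a_1<b_1<a_2<b_2<\cdots$ so that $g_j=h_{b_j}$ and $x_j=y_{b_j}-y_{a_j}$ satisfy
\[
\sum_{l<j}|g_l(x_j)|\le1/2.
\]
Note that $g_j(x_j)=1$ and $g_l(x_j)=0$ for $l>j$. Define recursively
\[
z_j=x_j-\sum_{l<j}g_l(x_j)z_l.
\]
By induction, $(z_j,g_j)$ is biorthogonal, and $z_j$ is a combination of the $y_i$ whose coefficients have absolute sum at most $4$. This gives both boundedness and equicontinuity.
\end{proof}

The next proposition is a variational principle in the tradition of Stegall \cite{Ste}. As in \cite{PPN}, we obtain the residual set from the Banach--Mazur game.

\begin{prop}\label{prop:variational}
Let $Z$ be a Banach space, $E$ a non-empty Polish space, and $m:E\to B_{Z^*}$ scalarly Baire one. Assume that there is a bounded biorthogonal system $(z_j,g_j)_{j\in\N}$ such that $g_j\to0$ weak$^*$ and the functions $m(\cdot)(z_j)$ are equicontinuous at every point of $E$.

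Then there is a sublinear function $\varphi:Z\to\R$ with $|\varphi|\le2\|\cdot\|$ such that, for every $z$ in a residual subset of $Z$, there are $e\in E$ and $\tau\in Z^*$ with
\begin{enumerate}
\item $f+\tau\le\varphi$ for all $f\in\Phi_{m,E}(e)$.
\item $(m(e)+\tau)(z)=\varphi(z)$.
\end{enumerate}
\end{prop}

\begin{proof}
Rescale so that $\|g_j\|\le1$ and $\|z_j\|\le M$, and index the system by the non-empty elements of $\omega^{<\omega}$. Fix a complete metric on $E$. By equicontinuity we can choose non-empty open sets $O_s\subset E$, $s\in\omega^{<\omega}$, such that
\begin{itemize}
\item $O_s$ has diameter at most $2^{-|s|}$,
\item every function $m(\cdot)(z_r)$ has oscillation at most $4^{-|s|-2}$ on $O_s$,
\item $\overline{O_{sj}}\subset O_s$ for all $j$, and $\{O_{sj}:j\in\omega\}$ is a base for the topology of $O_s$.
\end{itemize}
For $\beta\in\omega^\omega$ let $e_\beta$ be the unique point of $\bigcap_nO_{\beta|n}$. Every point of $O_s$ equals $e_\beta$ for some $\beta\succeq s$. Put
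\[
\tau_\beta=\sum_{n=1}^\infty2^{-n}g_{\beta|n},\qquad
F_\beta=m(e_\beta)+\tau_\beta,\qquad
\varphi(z)=\sup_\beta F_\beta(z).
\]
Then $\|F_\beta\|\le2$, and
\begin{equation}\label{eq:tau}
\|\tau_\beta-\tau_\gamma\|\le2^{1-n}\qquad\text{if }\beta|n=\gamma|n.
\end{equation}
It follows that $f+\tau_\beta\le\varphi+2^{1-n}\|\cdot\|$ for all $f\in m(O_{\beta|n})$, and hence for all $f\in\wconv m(O_{\beta|n})$. Letting $n\to\infty$, we see that (i) holds for $e=e_\beta$ and $\tau=\tau_\beta$, for every $\beta$. It remains to prove that the supremum defining $\varphi(z)$ is attained for a residual set of $z$.

\smallskip
\emph{Step 1.} For $t\in\omega^n$, $n\ge1$, let
\[
w_t=z_t+\sum_{l=1}^{n-1}2^{-l}z_{t|l}.
\]
Then $\|w_t\|\le2M$. We claim that
\begin{equation}\label{eq:gap}
F_\beta(w_t)-F_\gamma(w_t)\ge2^{-n-1}\qquad\text{if }t\preceq\beta\text{ and }t\not\preceq\gamma.
\end{equation}
Let $k\le n$ be least with $\gamma|k\ne t|k$. Both $e_\beta$ and $e_\gamma$ lie in $O_{t|(k-1)}$, so
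\[
|(m(e_\beta)-m(e_\gamma))(w_t)|\le2\cdot4^{-k-1}\le4^{-k}.
\]
By biorthogonality,
\[
(\tau_\beta-\tau_\gamma)(w_t)=2^{-n}+\sum_{l=k}^{n-1}4^{-l}.
\]
Thus the left side of \eqref{eq:gap} is at least $2^{-n}$ if $k<n$, and at least $2^{-n}-4^{-n}$ if $k=n$. This proves the claim.

\smallskip
\emph{Step 2.} For $z\in Z$ and $\delta>0$ consider the non-empty set
\[
N(z,\delta)=\{\beta:F_\beta(z)>\varphi(z)-\delta\}.
\]
Since $\varphi-F_\beta$ is 4-Lipschitz,
\begin{equation}\label{eq:nested}
N(z,\delta/2)\subset N(y,\delta)\qquad\text{if }\|z-y\|\le\delta/8.
\end{equation}
Let $U$ be a neighbourhood of $z$, let $n_0\in\N$, and let $V\subset E$ be an open set which contains $e_\beta$ for every $\beta\in N(z,\delta)$. We claim that there are $y\in U$, $\delta'>0$ and a finite sequence $t$ such that
\begin{equation}\label{eq:local}
|t|\ge n_0,\qquad O_t\subset V,\qquad t\preceq\gamma\ \text{ for all }\gamma\in N(y,\delta').
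\end{equation}

Take $\eta>0$ with $z+2M\eta B_Z\subset U$. Since $(g_r)$ is weak$^*$ null, there is $n\ge n_0$ such that $|g_r(z)|\le\eta/32$ whenever $|r|\ge n$. Pick $\alpha\in N(z,\min\{\delta,2^{-n-3}\eta\})$. As $e_\alpha\in V$, there is $t\succeq\alpha|(n-1)$ of length $n$ with $e_\alpha\in O_t\subset V$. Choose $\beta\succeq t$ with $e_\beta=e_\alpha$. Then
\[
|F_\beta(z)-F_\alpha(z)|=|(\tau_\beta-\tau_\alpha)(z)|
\le2\sum_{l\ge n}2^{-l}\frac\eta{32}=2^{-n-3}\eta,
\]
so $F_\beta(z)>\varphi(z)-2^{-n-2}\eta$. Put $y=z+\eta w_t\in U$. If $t\not\preceq\gamma$, then \eqref{eq:gap} gives
\[
F_\gamma(y)\le\varphi(z)+\eta F_\beta(w_t)-2^{-n-1}\eta<F_\beta(y)-2^{-n-2}\eta.
\]
Hence \eqref{eq:local} holds for every positive $\delta'\le2^{-n-2}\eta$.

\smallskip
\emph{Step 3.} In the Banach--Mazur game two players alternately choose non-empty open sets $U_1\supset U_1'\supset U_2\supset U_2'\supset\cdots$ in $Z$. A set is residual if the second player can ensure that it contains $\bigcap_iU_i'$ \cite[Theorem~8.33]{Kec}. We describe a strategy for the second player.

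In reply to $U_i$ we choose $y_i\in U_i$, $\delta_i>0$ and a finite sequence $t_i$ such that all members of $N_i=N(y_i,\delta_i)$ extend $t_i$, and $N_i\subset N_{i-1}$ if $i>1$. We then play an open ball $U_i'$ with centre $y_i$ and radius at most $\delta_i/8$ whose closure lies in $U_i$. We also put
\[
a_i=\inf\{m(e_\gamma)(y_i):\gamma\in N_i\}
\]
and fix open sets $V_{i,k}\subset E$ with
\[
\{e\in E:m(e)(y_i)\ge a_i\}=\bigcap_{k\in\N}V_{i,k}.
\]
This is possible because $m(\cdot)(y_i)$ is Baire one.

For $i=1$ we use Step 2 with $V=E$. Suppose that $U_{i+1}\subset U_i'$ has been played, and pick $z\in U_{i+1}$. The open set $V=\bigcap_{l,k\le i}V_{l,k}$ contains $e_\gamma$ for every $\gamma\in N_i$, and $N(z,\delta_i/2)\subset N_i$ by \eqref{eq:nested}. So Step 2 gives $y_{i+1}\in U_{i+1}$, $\delta_{i+1}\le\delta_i/2$ and $t_{i+1}$ such that
\[
|t_{i+1}|>|t_i|,\qquad O_{t_{i+1}}\subset\bigcap_{l,k\le i}V_{l,k},
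\]
and all members of $N_{i+1}$ extend $t_{i+1}$. Again by \eqref{eq:nested} we have $N_{i+1}\subset N_i$. In particular $t_i\preceq t_{i+1}$.

At the end of the play $\bigcap_iU_i'=\{z\}$, where $z=\lim_iy_i$. Let $\beta\in\omega^\omega$ extend all $t_i$. Then $e_\beta$ lies in every $V_{i,k}$, so $m(e_\beta)(y_i)\ge a_i$ for all $i$. By \eqref{eq:tau} and the definition of $N_i$,
\[
F_\beta(y_i)\ge a_i+\tau_\beta(y_i)\ge\varphi(y_i)-\delta_i-2^{1-|t_i|}\|y_i\|.
\]
Letting $i\to\infty$ gives $F_\beta(z)=\varphi(z)$.
\end{proof}

We can now prove the dichotomy.

\begin{thm}\label{thm:dichotomy}
Let $Z$ be the dual of a separable Banach space, or a Banach space with property {\rm (R)}. Then exactly one of the following holds.
\begin{enumerate}
\item $Z$ has an equivalent norm whose dual norm is strictly convex.
\item $Z$ has an equivalent norm with big faces.
\end{enumerate}
\end{thm}

\begin{proof}
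The alternatives exclude each other by Asplund's theorem. Assume that (i) fails. It is enough to find $c>0$ and a sublinear $\varphi$ with $|\varphi|\le2\|\cdot\|$ such that, for a residual set of $z$, there are $f_1,f_2\in Z^*$ with
\begin{equation}\label{eq:two}
f_1,f_2\le\varphi,\qquad f_1(z)=f_2(z)=\varphi(z),\qquad\|f_1-f_2\|\ge c.
\end{equation}
Indeed, $|z|=\|z\|+\varphi(z)+\varphi(-z)$ is then a norm with $\|\cdot\|\le|\cdot|\le5\|\cdot\|$. If $h$ is a subgradient of $\|\cdot\|+\varphi(-\,\cdot)$ at $z$, then $h+f_1$ and $h+f_2$ lie in the face of the new dual ball determined by $z$. Their distance in the new dual norm is at least $c/5$.

Suppose first that $Z=X^*$ and $X$ contains $\ell_1$. Take $x_n\in B_X$ and $c>0$ with $\|\sum a_nx_n\|\ge c\sum|a_n|$ for all finite sequences of scalars, and let $\varphi(z)=\limsup_n|z(x_n)|$. Given $z$, there are a sign $\theta$ and an infinite set $L\subset\N$ along which $\theta z(x_n)\to\varphi(z)$. Weak$^*$ cluster points of $(\theta x_n)$ along two disjoint infinite subsets of $L$ satisfy \eqref{eq:two}.

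In the remaining cases $Z$ has property (R), by Lemma~\ref{lem:examples}. It is non-separable, because separable spaces satisfy (i). Let $c,G,u,v,m$ be given by Proposition~\ref{prop:segments}. Lemma~\ref{lem:coordinates} provides a biorthogonal system and a dense $G_\delta$ set of points of equicontinuity. Inside this set choose $E$ as in Proposition~\ref{prop:segments}~(ii), and apply Proposition~\ref{prop:variational} to the restriction of $m$ to $E$.

For a residual set of $z$ we get $e\in E$ and $\tau\in Z^*$ such that $f_1=u(e)+\tau$ and $f_2=v(e)+\tau$ are dominated by $\varphi$, while their midpoint takes the value $\varphi(z)$ at $z$. This gives \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications \ref{m1} $\Rightarrow$ \ref{m2} $\Rightarrow$ \ref{m3} $\Rightarrow$ \ref{m4} are those of \eqref{eq:chain}. A norm with big faces fails to be G\^ateaux differentiable on a residual set, so \ref{m4} $\Rightarrow$ \ref{m5}. Finally, \ref{m5} $\Rightarrow$ \ref{m1} by Theorem~\ref{thm:dichotomy}.
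\end{proof}

Ribarska \cite{Rib87} proved that a compact space $K$ is fragmentable if and only if $C(K)$ has a fragmentable dual ball. Together with Lemma~\ref{lem:examples} and Theorem~\ref{thm:dichotomy} this yields the following.

\begin{cor}\label{cor:CK}
For a separable compact set $K$ of Baire one functions on a compact metric space the following are equivalent.
\begin{enumerate}
\item $C(K)^*$ has an equivalent strictly convex dual norm.
\item $C(K)$ has an equivalent smooth norm.
\item $K$ is fragmentable.
\item $C(K)$ is weak Asplund.
\end{enumerate}
\end{cor}

Whether the weak Asplund property passes to subspaces and to products are old questions, see \cite{Fab}. Strictly convex dual norms are preserved when we pass to subspaces and $\ell_2$-sums, so for the spaces considered here both answers are positive.

\begin{cor}
Let $X_n$, $n\in\N$, be separable Banach spaces with weak Asplund duals. Then every closed subspace of $(\sum_nX_n^*)_{\ell_2}$ is weak Asplund.
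\end{cor}

\section{Norms induced by $X$}\label{sec:bidual}

If a separable space $X$ has an equivalent norm with strictly convex bidual, then it satisfies the conditions of Theorem~\ref{thm:main}. We close by showing that the converse is false. The last part of the proof is a stabilization argument of the kind commonly used for $\ell_\infty$ and for tree spaces, cf.\ \cite{Haj,Hay}.

\begin{prop}
There is a separable Banach space $X$ such that $X^{**}$ has an equivalent strictly convex dual norm, but no equivalent norm on $X$ has a strictly convex bidual norm.
\end{prop}

\begin{proof}
Let $P=\omega^{<\omega}\cup\omega^\omega$, with the topology generated by the cones $[s]=\{p:s\preceq p\}$, $s\in\omega^{<\omega}$, and their complements. This is a compact metrizable space. For $s\in\omega^{<\omega}$ and an integer $N$ exceeding $|s|$ and all terms of $s$, let $v_{s,N}\in C(P)$ be the indicator function of
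\[
\bigcup_{t\preceq s}\Bigl([t]\setminus\bigcup_{j\le N}[tj]\Bigr).
\]
Let $W$ be the set of these functions. Only finitely many of them correspond to each $N$. For $\rho\in P$ let $x_\rho$ be the indicator function of $\{t\in\omega^{<\omega}:t\preceq\rho\}$. If $N\to\infty$ and $s\to\rho$, then
\begin{equation}\label{eq:limit}
v_{s,N}(p)\to x_\rho(p)\qquad\text{unless }p=\rho\in\omega^\omega.
\end{equation}
Indeed, for finite $p$ and large $N$ we have $v_{s,N}(p)=1$ exactly when $p\preceq s$. For infinite $p\ne\rho$ the common initial segments of $p$ and $s$ eventually have bounded length, so eventually $v_{s,N}(p)=0$.

Thus the pointwise closure $L$ of $W$ consists of $W$, functions $x_\rho$, and some of the functions $x_\sigma+\one_{\{\sigma\}}$, $\sigma\in\omega^\omega$. In particular $L\subset B_1(P)$. Each $x_\sigma$ belongs to $L$, as we see by taking $s=\sigma|k$ and $N>\sigma(k)$. Let $L_0$ be the pointwise closed absolutely convex hull of $L$. By the theorems quoted from \cite{BFT} and dominated convergence, $L_0\subset B_1(P)$ and the pointwise topology on $L_0$ agrees with the weak$^*$ topology of $C(P)^{**}$.

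Apply the construction of Davis, Figiel, Johnson and Pe{\l}czy\'nski \cite[Lemma~1]{DFJP} to the absolutely convex hull $W_0$ of $W$. It gives a separable Banach space $X$ and an operator $J:X\to C(P)$ such that $J^{**}$ is injective, $W_0\subset J(B_X)$, and for every $\eps>0$ there is $r$ with $J(B_X)\subset rW_0+\eps B_{C(P)}$. Via $J^{**}$ we regard $X^{**}$ as a space of functions on $P$ which contains $L_0$ and is contained in the uniform closure of its span.

\smallskip
\emph{A strictly convex dual norm.} The restrictions of the members of $L$ to $\omega^\omega$ are continuous or of the form $\one_{\{\sigma\}}$. They form a compact set whose accumulation points lie in $\{0\}\cup\{\one_{\{\sigma\}}:\sigma\in\omega^\omega\}$. So this compact set is scattered, and all Radon measures on it are atomic. Taking barycentres and then uniform limits, we find that the restriction of each $f\in X^{**}$ to $\omega^\omega$ has the form $f_c+f_0$, with $f_c$ bounded and continuous and $f_0\in c_0(\omega^\omega)$. This decomposition is unique.

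Enumerate as $(q_n)$ the weak$^*$ lower semicontinuous sublinear functionals
\[
f\mapsto f(t)\qquad\text{and}\qquad f\mapsto\sup\{f(\sigma):t\preceq\sigma\in\omega^\omega\}\qquad(t\in\omega^{<\omega}).
\]
Letting $t$ run through the initial segments of $\sigma$, we see that the numbers $q_n(\pm f)$ determine the maximum and the minimum of $f(\sigma)$ and $f_c(\sigma)$. Hence they determine $2f_c+f_0$, and so they determine $f$. With $a=\|J\|$, the expression
\[
\Bigl(\|f\|^2+\sum_n2^{-n}\bigl[(a\|f\|+q_n(f))^2+(a\|f\|+q_n(-f))^2\bigr]\Bigr)^{1/2}
\]
is an equivalent dual norm on $X^{**}$. If it takes the same value at $f$, $g$ and $(f+g)/2$, then by convexity $\|f\|=\|g\|$ and $q_n(\pm f)=q_n(\pm g)$ for all $n$. So it is strictly convex.

\smallskip
\emph{No strictly convex bidual norm.} Let $|\cdot|$ be an equivalent norm on $X$, and use the same symbol for its dual and bidual norms. Put
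\[
\mu(s)=\sup\{|x_\sigma|:s\preceq\sigma\in\omega^\omega\}.
\]
We construct $s_1\preceq s_2\preceq\cdots$, starting with $s_1=\emptyset$.

Suppose $s_i$ is given. Since $J^*$ has dense range, there is a measure $\nu_i$ on $P$ with $|J^*\nu_i|\le1$ and $\nu_i(x_\sigma)>\mu(s_i)-1/i$ for some infinite $\sigma\succeq s_i$. The function $\sigma\mapsto\nu_i(x_\sigma)$ is continuous on $\omega^\omega$, and only finitely many atoms of $\nu_i$ have absolute mass at least $1/i$. So there is a finite $r\succeq s_i$ such that
\begin{equation}\label{eq:measure}
\nu_i(x_\sigma)>\mu(s_i)-1/i\quad\text{and}\quad|\nu_i(\{\sigma\})|<1/i\qquad(r\preceq\sigma\in\omega^\omega).
\end{equation}
Any such $x_\sigma$ lies in the weak$^*$ closures of both $\operatorname{conv}\{v_{s,N}:s\succeq r\}$ and $\{x\in X:|x|\le\mu(s_i)\}$. By the Hahn--Banach theorem these two convex subsets of $X$ are at distance zero. Hence some convex combination $u_i$ of functions $v_{s,N}$ with $s\succeq r$ has $|u_i|<\mu(s_i)+1/i$. Let $s_{i+1}=rj$, where $j$ exceeds every $N$ occurring in this combination. Then $u_i=1$ on $[s_{i+1}]$.

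Let $\sigma\in\omega^\omega$ extend all $s_i$, and let $\mu$ be the limit of the non-increasing sequence $(\mu(s_i))$. By \eqref{eq:limit}, and since $u_i(\sigma)=1$, the sequence $(u_i)$ converges pointwise to $y=x_\sigma+\one_{\{\sigma\}}$. It is bounded in $X$, so it converges weak$^*$ in $X^{**}$, and $|y|\le\mu$. Also $|x_\sigma|\le\mu$. On the other hand, \eqref{eq:measure} gives
\[
\Bigl|\frac{x_\sigma+y}2\Bigr|\ge\mu(s_i)-\frac2i\qquad\text{for all }i.
\]
So the bidual norm is constant on the segment $[x_\sigma,y]$.
\end{proof}

\end{document}
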